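\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\kk}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\add}{\op{add}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\End}{\op{End}}
\newcommand{\Gr}{\op{Gr}}
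\newcommand{\ind}{\op{ind}}
\newcommand{\coker}{\op{coker}}
\newcommand{\tr}{\op{tr}}
\newcommand{\md}{\op{mod}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\mon}{\mathsf h}

\title{Nonvanishing of Cluster Characters and the Syzygy Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fei showed that syzygy acts birationally on the cluster characters of a
stably 2-Calabi--Yau Frobenius category, provided that the syzygies of the
initial summands have nonzero characters. We prove that this proviso always
holds when the stable endomorphism algebra of the cluster-tilting object is
a Jacobian algebra, with loops and two-cycles allowed. In fact every rigid
object has a nonzero character with positive vertex coefficients, and the
characters of any cluster-tilting object freely generate the function
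field. No rank or reachability condition is imposed. The tropicalizations
of these coordinate changes are always homeomorphisms. The proof factors the
vertex coefficients into characteristic polynomials of monodromy operators
and uses the classification of contraction algebras of threefold flops.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a Frobenius category $\E$ with Hom-finite 2-Calabi--Yau stable
category, a cluster-tilting object $T=\bigoplus_iT_i$, and a cluster
character $\CC$ obeying the full multiplication formula. For an object $M$,
let $P_M\to M$ be a projective deflation with kernel $\Omega M$, and let
$M\to I_M$ be an injective inflation with cokernel $\Omega^{-1}M$. Fei
\cite[Theorem~1.1]{Fei26} proved that the rules
\begin{equation}\label{eq:twist}
\mathsf t_-\bigl(\CC(M)\bigr)=\frac{\CC(\Omega M)}{\CC(P_M)},\qquad
\mathsf t_+\bigl(\CC(M)\bigr)=\frac{\CC(\Omega^{-1}M)}{\CC(I_M)}
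\end{equation}
define mutually inverse automorphisms, under the hypothesis that
$\CC(\Omega T_i)\neq0$ for all $i$. The conclusion forces this hypothesis.
It is easy to verify if the extended exchange matrix has full rank, or if
$\Omega T$ is obtained from $T$ by Fomin--Zelevinsky mutations. In general,
however, the coefficients of $\CC(\Omega T_i)$ are sums of Euler
characteristics of unknown sign, and none of them is visibly nonzero.

Theorem~\ref{thm:main} shows that the hypothesis is automatic whenever
$J=\underline{\End}(T)$ is the completed Jacobian algebra of a quiver with
potential. The quiver may have loops and two-cycles, and the potential may
be degenerate. We prove the stronger statement that \emph{every rigid
object has a nonzero character}. It follows that every cluster-tilting
object, reachable or not, gives a coordinate system in which all characters
are Laurent polynomials.

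By Keller--Liu \cite{KL23}, $J$ is Jacobian as soon as the Calabi--Yau
property comes from a right Calabi--Yau structure on a pseudocompact dg
enhancement. We know of no example over $\kk$ in which $J$ is not Jacobian.
We do not settle the nonvanishing for such categories, should they exist;
see Remark~\ref{rem:scope}.

\subsection*{Monodromy and contraction algebras}
A vertex coefficient of a character counts the subobjects of a semistable
module \cite{BKT14,Fei23}. We show that the relevant semistable modules are
the modules over a smaller finite-dimensional Jacobian algebra, whose quiver
is symmetric. For a symmetric quiver we combine the decomposition theorem of
Meinhardt--Reineke and Davison--Meinhardt \cite{MR19,DM20} with A'Campo's
theorem \cite{AC73}. This writes the ordinary, unweighted $F$-polynomial of
a projective as a product of characteristic polynomials of monodromy on the
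BPS spaces studied by Davison \cite{Dav19}. Nonvanishing then amounts to the
absence of one particular eigenvalue, and an induction reduces this to
quivers with one vertex.

For one vertex we rely on two recent preprints: Bi's proof \cite{Bi26} of
the Brown--Wemyss realization conjecture, which completes \cite{BW21}, and
the classification of smooth flops \cite{BW26}. What we need from them is
stated as Theorem~\ref{thm:list} and is used only in
Proposition~\ref{prop:local}.

\subsection*{Suspension and tropical applications}
For generalized cluster categories the Jacobian condition holds by
construction. So suspension acts birationally on the coefficient-free
characters of every Jacobi-finite quiver with potential considered in
\cite{Fei26} (Corollary~\ref{cor:suspension}). The tropical results
\cite[Corollary~4.2, Proposition~4.5(a), Corollary~4.6]{Fei26} assume
in addition that a certain piecewise-linear map is a homeomorphism. This is
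checked there in cases where the substitutions are subtraction-free.
Theorem~\ref{thm:tropical} proves it for all Jacobian $J$.

\subsection*{Organization}
Section~\ref{sec:main} states the main theorem and derives it from a
statement about modules, Theorem~\ref{thm:leading}. Section~\ref{sec:faces}
reduces that statement to symmetric quivers, and Section~\ref{sec:symmetric}
proves it. Section~\ref{sec:tropical} treats tropicalization.

\section{Characters of rigid objects and of syzygies}\label{sec:main}

We keep the setting of \cite[Section~1]{Fei26}. The category $\E$ is
$\kk$-linear, idempotent-complete, Krull--Schmidt and Frobenius, and
$\underline\E$ is Hom-finite and 2-Calabi--Yau. The basic cluster-tilting
object $T=T_1\oplus\dots\oplus T_n$ is numbered so that $T_i$ is projective
exactly when $i>m$. Put $K=\kk(x_1,\dots,x_n)$. The character $\CC$ takes
values in $\kk[x_1^{\pm1},\dots,x_n^{\pm1}]$. It is isomorphism-invariant,
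takes direct sums to products, sends $T_i$ to $x_i$, and satisfies
\begin{equation}\label{eq:full}
\dim\Ext^1_\E(M,N)\,\CC(M)\CC(N)
=\int_{\PP\Ext^1_\E(M,N)}\CC(E_\varepsilon)\,d\chi_c
+\int_{\PP\Ext^1_\E(N,M)}\CC(E_\eta)\,d\chi_c .
\end{equation}
Here $E_\varepsilon$ and $E_\eta$ are the middle terms, and the integrands
are constructible with finitely many values. Let $\mathscr A_\CC$ be the
algebra generated by all characters and the $x_i^{-1}$ with $i>m$.

Let $J=\underline{\End}(T)$. The functor $H=\Ext^1_\E(T,-)$ takes values in
the category $\md J$ of finite-dimensional right modules, and it is
essentially surjective \cite{KR07}. Dimension vectors are rows in
$\ZZ^m\subseteq\ZZ^n$. Every object admits a conflation
$0\to T^1\to T^0\to M\to0$ with $T^0,T^1\in\add T$, and its \emph{index} is
$\ind M=[T^0]-[T^1]\in\ZZ^n$. This is the class of the perfect
$\End_\E(T)$-module $\Hom_\E(T,M)$. The exact sequence
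\[ 0\to\Hom_\E(T,M)\to\Hom_\E(T,I_M)\to\Hom_\E(T,\Omega^{-1}M)\to HM\to0 \]
shows that every $N\in\md J$ is perfect over $\End_\E(T)$ too. Its class is
$\beta(\dv N)$ for a linear map $\beta:\ZZ^m\to\ZZ^n$.

A \emph{Jacobian algebra} is the quotient of a completed path algebra by
the closed ideal generated by the cyclic derivatives of a potential. The
quiver is any finite quiver, and the potential is a formal combination of
cycles of length at least two.

\begin{theorem}[Nonvanishing and syzygy]\label{thm:main}
Suppose that $J$ is a Jacobian algebra.

\textup{(a)} If $R\in\E$ is rigid, then $\CC(R)\neq0$. The Newton polytope
of $\CC(R)$ is the convex hull of the vectors $\ind R-\beta(\dv U)$ for
$U\subseteq HR$, and the coefficient at each vertex is a positive integer.

\textup{(b)} If $T'=\bigoplus_iT'_i$ is a basic cluster-tilting object,
then $x_i\mapsto\CC(T'_i)$ defines an automorphism $\phi_{T'}$ of $K$.
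Every character is a Laurent polynomial in the $\CC(T'_i)$.

\textup{(c)} There are mutually inverse $\kk$-automorphisms $\mathsf t_\pm$
of $K$ satisfying \eqref{eq:twist} for all $M\in\E$. They preserve
$\mathscr A_\CC$ and send $x_i$ to $x_i^{-1}$ for $i>m$.
\end{theorem}

The core of the proof concerns modules only. Let $J$ be any
finite-dimensional Jacobian algebra, with quiver $Q$ and potential $W$.
Discarding the sufficiently long terms of $W$ does not change the Jacobian
ideal, so we always take $W$ to be polynomial. Write $\chi_Q$ for the Euler
form of $Q$, and
\[ \langle M,N\rangle=\dim\Hom_J(M,N)-\dim\Ext^1_J(M,N),\qquad
\{d,e\}=\chi_Q(d,e)-\chi_Q(e,d). \]
The Hessian of $\tr W$ at $M\oplus N$ pairs $\Ext^1_Q(M,N)$ with
$\Ext^1_Q(N,M)$, and its two kernels are the two $\Ext^1_J$ groups. Hence,
as in \cite[Theorem~7.6]{JS12},
\begin{equation}\label{eq:bilinear}
\langle M,N\rangle-\langle N,M\rangle=\{\dv M,\dv N\}.
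\end{equation}
We call $N$ \emph{central} if $\{\dv N,-\}=0$. A module $M$ is
\emph{$\tau^{-1}$-rigid} if $\Ext^1_J(N,M)=0$ for every submodule $N$ of
every $M^k$. By \cite{AS81}, this is equivalent to
$\Hom_J(\tau^{-1}M,M)=0$.

For a real linear form $\theta$ on dimension vectors, let $\W_\theta$ be
the category of \emph{semistable} modules: those $N$ with $\theta(N)=0$ and
$\theta(N')\leq0$ for all $N'\subseteq N$. Let $c_\theta(M)$ be the Euler
characteristic of the variety of submodules of $M$ on which $\theta$ attains
its maximum.

\begin{theorem}[Leading coefficients]\label{thm:leading}
Let $J$ be a finite-dimensional Jacobian algebra, and suppose that all
modules in $\W_\theta$ are central. Then $c_\theta(M)>0$ for every
$\tau^{-1}$-rigid module $M$.
\end{theorem}

We write $F_M(y)=\sum_e\chi_c(\Gr_eM)y^e$ for the polynomial counting
submodules and $\check F_M(y)$ for the one counting quotients. The
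indecomposable projectives and injectives are $P_i$ and $I_i$.

\begin{corollary}\label{cor:suspension}
Let $(Q,W)$ be Jacobi-finite without loops or two-cycles, with exchange
matrix $B=(b_{ij})$, and put $y_i=\prod_jx_j^{b_{ij}}$. Then
$F_{I_i}(y)\neq0$ for all $i$. Consequently $x_i\mapsto x_i^{-1}F_{I_i}(y)$
is a field automorphism, and it carries the character of $L$ to that of
$\Sigma L$ for every object $L$ of the generalized cluster category.
\end{corollary}

\subsection{The character formula}
We first check that \eqref{eq:full} forces the Fu--Keller formula
\cite{FK10}. The induction is that of \cite[Lemma~1.3]{Fei26}. It makes no
assumption on $J$.

\begin{proposition}\label{prop:formula}
Let $\Xi$ be an isomorphism-invariant multiplicative function from $\E$ to a
field of characteristic zero that satisfies \eqref{eq:full}. If all
$\xi_i=\Xi(T_i)$ are nonzero, then
\[ \Xi(M)=\xi^{\ind M}\sum_e\chi_c(\Gr_eHM)\,\xi^{-\beta(e)}\qquad(M\in\E). \]
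\end{proposition}

\begin{proof}
For a conflation $0\to L\to E\to M\to0$, the long exact sequence of
$\Hom_\E(T,-)$ gives
\[ \ind E=\ind L+\ind M-\beta\bigl(\dv\ker(HL\to HE)\bigr). \]
We induct on the dimension of $N=HM$. If $N=0$, then $M\in\add T$ and there
is nothing to prove. Otherwise pick $i$ with $r=\dim N_i>0$.

For $0\neq a\in\Ext^1_\E(T_i,M)=N_i$ we have $HE_a=N/aJ$ and
$\ind E_a=\ind M+\mathbf e_i-\beta(\dv aJ)$. For
$0\neq b\in\Ext^1_\E(M,T_i)=N_i^*$ we have $\ind E_b=\ind M+\mathbf e_i$.
By Calabi--Yau duality, $HE_b=\ker(N\to\Ext^2_\E(T,T_i))$ is the largest
submodule $U$ with $b(U_i)=0$. The induction hypothesis therefore gives
\[ \Xi(E_a)=\xi_i\xi^{\ind M}\int_{a\in U}\xi^{-\beta(\dv U)}d\chi_c,\qquad
\Xi(E_b)=\xi_i\xi^{\ind M}\int_{b(U_i)=0}\xi^{-\beta(\dv U)}d\chi_c, \]
where $U$ runs through submodules of $N$. Insert these in \eqref{eq:full}
for the pair $(T_i,M)$. Each $U$ is counted with weight
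$\chi_c(\PP U_i)+\chi_c(\PP(N_i/U_i)^*)=r$. Division by $r\xi_i$ finishes
the proof.
\end{proof}

Suppose that $M$ has no summand in $\add T$, and let $S_j$ be the simple
$J$-module at $j\leq m$. The $j$th coordinates of $\ind M$ and
$\ind\Omega^{-1}M$ are $-\langle S_j,HM\rangle$ and $\langle HM,S_j\rangle$
\cite[Lemma~2.3]{Pal08}. Adding them, we obtain
\begin{equation}\label{eq:beta}
\beta(d)\cdot e=\{d,e\}\qquad(d,e\in\ZZ^m).
\end{equation}

\begin{lemma}\label{lem:rigid}
If $\Ext^1_\E(R,R')=0$ and $N\subseteq(HR')^k$, then
\[ \Ext^1_J(N,HR)=0,\qquad \dim\Hom_J(N,HR)=-\ind R\cdot\dv N. \]
In particular, $HR$ is $\tau^{-1}$-rigid when $R$ is rigid.
\end{lemma}

\begin{proof}
A conflation $0\to T^1\to T^0\to R\to0$ gives an exact sequence
$0\to HR\to I^1\to I^0$, in which the modules $I^s=\Ext^2_\E(T,T^s)$ are
injective. The map $\Hom_J(HR',I^1)\to\Hom_J(HR',I^0)$ is dual to
$\Ext^1_\E(T^0,R')\to\Ext^1_\E(T^1,R')$, which is injective. So it is
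surjective. Since $I^0$ is injective, $\Hom_J(N,I^1)\to\Hom_J(N,I^0)$ is
surjective as well. Both formulas follow.
\end{proof}

\subsection{Deduction of the main theorem}
Call $\omega\in\RR^n$ \emph{generic} if its coordinates are linearly
independent over $\QQ$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:leading}]
(a) Let $\omega$ be generic, and put $\theta(e)=-\omega\cdot\beta(e)$. Then
$\theta(e)=0$ implies $\beta(e)=0$, so semistable modules are central by
\eqref{eq:beta}. Moreover $\beta(\dv U)$ is the same for all submodules
$U\subseteq HR$ that maximize $\theta$. By Proposition~\ref{prop:formula},
for any such $U$,
\begin{equation}\label{eq:leading}
\CC(R)=c_\theta(HR)\,x^{\ind R-\beta(\dv U)}
+\text{terms of smaller $\omega$-degree}.
\end{equation}
The coefficient is positive by Lemma~\ref{lem:rigid} and
Theorem~\ref{thm:leading}. Each vertex of the convex hull in (a) is
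selected by some generic $\omega$.

(b) The object $T'$ has $n$ indecomposable summands, and their indices form
a basis of $\ZZ^n$ \cite[Section~2]{DK08}. Their characters are nonzero by
(a), so Proposition~\ref{prop:formula} applies with $T'$ in place of $T$.
Thus every character, and in particular each $x_i$, is a Laurent polynomial
in the $\CC(T_i')$. These $n$ elements generate $K$ and are therefore
algebraically independent.

(c) Each $\Omega T_i$ is rigid, so $\CC(\Omega T_i)\neq0$. This is the
hypothesis under which \cite[Theorem~1.1]{Fei26} asserts (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:suspension}]
Here $\{d,e\}=-dBe^{\mathsf t}$. Argue as in (a), with $\beta(d)=-dB$ and
the module $I_i$. The second assertion is then
\cite[Corollary~2.3]{Fei26}.
\end{proof}

\begin{example}[The Markov quiver]
For the potential used in \cite[Section~2.5]{Fei26}, each $F_{I_i}$ is
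divisible by $(1+q)^2$, where $q=y_1y_2y_3$. The coefficient-free
specialization has $q=1$, and the vertex coefficients of the resulting
characters equal $4$. On the translate $q=-1$ of this subtorus, every
$F_{I_i}$ vanishes identically. So nonvanishing depends on the particular
specialization, and it cannot follow from the uniqueness of extremal
submodules alone.
\end{example}

\section{Faces of \texorpdfstring{$F$}{F}-polynomials}\label{sec:faces}

Let $J$ be a finite-dimensional Jacobian algebra and fix $\theta$. We recall
some standard facts \cite{BKT14,Fei23}. The subcategory $\W_\theta$ is
abelian and closed under extensions. Among the submodules of $M$ that
maximize $\theta$ there are a smallest one, $M^-$, and a largest one, $M^+$.
The module $M_\theta=M^+/M^-$ is semistable, and $U\mapsto U/M^-$ identifies
the maximizing submodules with the subobjects of $M_\theta$ in $\W_\theta$.
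These constructions commute with direct sums. If $U\subseteq M$ is
maximizing, $N\in\W_\theta$, and $L$ is any module, then
\begin{equation}\label{eq:orth}
\Hom(M^-,N)=\Hom(L^-,M/U)=0,\qquad \Hom(N,M/M^+)=\Hom(U,M/M^+)=0 .
\end{equation}

\subsection{Rigidity and injectivity}
The first lemma is a numerical substitute for the duality between $\Ext^1$
and $\Ext^2$ in \cite{KR07}.

\begin{lemma}\label{lem:onto}
If $\Ext^1(Y,X)=0$ and $Y\subseteq Z$, then
$\Ext^1(X,Z)\to\Ext^1(X,Z/Y)$ is surjective.
\end{lemma}

\begin{proof}
The cokernel of this map has dimension
$\langle X,Z\rangle-\langle X,Y\rangle-\langle X,Z/Y\rangle$. By
\eqref{eq:bilinear}, this equals
$\langle Z,X\rangle-\langle Y,X\rangle-\langle Z/Y,X\rangle$. The latter is
the dimension of the cokernel of $\Ext^1(Z,X)\to\Ext^1(Y,X)=0$.
\end{proof}

\begin{lemma}\label{lem:face}
\textup{(a)} If $M$ is $\tau^{-1}$-rigid, then $\Ext^1(N,M_\theta)=0$ for
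every subobject $N$ of $M_\theta^k$ in $\W_\theta$.

\textup{(b)} Let $I=\bigoplus_iI_i$. If all modules in $\W_\theta$ are
central, then $I_\theta$ is an injective cogenerator of $\W_\theta$.
\end{lemma}

\begin{proof}
Let $M$ be $\tau^{-1}$-rigid and let $U\subseteq M$ be maximizing. By
\eqref{eq:orth}, the groups $\Ext^1(M^-,U)$ and $\Ext^1(U,M^+)$ embed in
$\Ext^1(M^-,M)$ and $\Ext^1(U,M)$, respectively. Hence
\begin{equation}\label{eq:two}
\Ext^1(M^-,U)=0,\qquad\Ext^1(U,M^+)=0 .
\end{equation}

(a) Replacing $M$ by $M^k$, we may assume $N=U/M^-$. Apply
Lemma~\ref{lem:onto} with $(X,Y,Z)=(U,M^-,M^+)$. With \eqref{eq:two} it
gives $\Ext^1(U,M_\theta)=0$. Since $\Hom(M^-,M_\theta)=0$, the group
$\Ext^1(N,M_\theta)$ embeds in $\Ext^1(U,M_\theta)$.

(b) For $N\in\W_\theta$ we have $\Hom(N,I_\theta)=\Hom(N,I/I^-)$. Apply
$\Hom(N,-)$ to $0\to I^-\to I\to I/I^-\to0$, and use centrality and
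\eqref{eq:orth}:
\[ \dim\Hom(N,I_\theta)=\dim N-\langle N,I^-\rangle
=\dim N-\langle I^-,N\rangle=\dim N+\dim\Ext^1(I^-,N). \]
So every simple object $S$ of $\W_\theta$ embeds in $I_\theta$, say
$S=U/I^-$. By \eqref{eq:two}, both $\Ext^1(I^-,I^-)$ and $\Ext^1(I^-,U)$
vanish. Lemma~\ref{lem:onto} with $(X,Y,Z)=(I^-,I^-,U)$ gives
$\Ext^1(I^-,S)=0$. It follows that $\Ext^1(I^-,N)=0$, and thus
$\dim\Hom(N,I_\theta)=\dim N$, for all $N\in\W_\theta$. Therefore
$\Hom(-,I_\theta)$ is exact and faithful on $\W_\theta$.
\end{proof}

\subsection{The semistable category is Jacobian}
A quiver is \emph{symmetric} if its Euler form is symmetric. The
construction below is the familiar potential on an Ext-quiver
\cite{KS08,Tod18}.

\begin{proposition}\label{prop:reduction}
Suppose that all modules in $\W_\theta$ are central. Then there is an
equivalence $\Phi:\md J'\to\W_\theta$, where $J'$ is a finite-dimensional
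Jacobian algebra of a symmetric quiver. If $\Phi(V)\simeq M_\theta$, then
$c_\theta(M)=F_V(1,\dots,1)$. If $\theta\neq0$, then $\dim J'<\dim J$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:face}(b), $\W_\theta$ has finitely many simple objects
$E_1,\dots,E_r$, and Loewy lengths in $\W_\theta$ are bounded. Let $Q'$ have
vertices $1,\dots,r$, with arrows $j\to k$ given by cocycles
$\xi=(\xi_a)_{a\in Q_1}$ that form a basis of $\Ext^1_Q(E_j,E_k)$. Then
$\chi_{Q'}(\mathbf e_j,\mathbf e_k)=\chi_Q(\dv E_j,\dv E_k)$, so $Q'$ is
symmetric.

For a representation $V$ of $Q'$, let $\Phi(V)=\bigoplus_jV_j\otimes E_j$,
where an arrow $a$ of $Q$ acts by
$\bigoplus_j1\otimes a_{E_j}+\sum_\xi V_\xi\otimes\xi_a$. This exact functor
is bijective on $\Hom$ and $\Ext^1$ between the vertex simples. Both path
algebras are hereditary, so by the five lemma the same holds for all
nilpotent representations. Thus $\Phi$ identifies nilpotent representations
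of $Q'$ with iterated extensions of the $E_j$ over $Q$. Such an extension
lies in $\W_\theta$ exactly when it is a $J$-module.

Expanding the trace gives $\tr_{\Phi(V)}W=\tr_VW'$ for a polynomial
potential $W'$ on $Q'$. It has no constant or linear terms, because the
$E_j$ are nilpotent critical points of $\tr W$. The differential of $\tr W$
at a representation $X$ is a linear form on $\Ext^1_Q(X,X)$, and it vanishes
exactly when $X$ satisfies the Jacobian relations. As $\Phi$ is bijective on
$\Ext^1$, a nilpotent $V$ satisfies the relations of $W'$ if and only if
$\Phi(V)$ satisfies those of $W$. This gives the equivalence, with $J'$ the
Jacobian algebra of $(Q',W')$. The bound on Loewy lengths makes $J'$
finite-dimensional.

The map $U\mapsto\Phi(U)$ is a bijective morphism from the variety of
submodules of $V$ to the variety of subobjects of $M_\theta$, which proves
the formula for $c_\theta(M)$. Finally, the basic injective cogenerator of
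$\md J'$ corresponds to a summand of $I_\theta$, so
$\dim J'\leq\dim I_\theta$. If $\dim I_\theta=\dim J$, then $I$ is
semistable. Since $I$ contains every simple module, we then have
$\theta(\mathbf e_i)\leq0$ for all $i$ and $\theta(I)=0$, which forces
$\theta=0$.
\end{proof}

\section{Symmetric quivers and monodromy}\label{sec:symmetric}

Until the last step of the proof of Theorem~\ref{thm:leading}, the quiver
$Q$ is symmetric and its Jacobian algebra $J$ is finite-dimensional. Let
$\M_d$ be the affine moduli space of semisimple representations of $Q$ of
dimension vector $d$. Its point $0$ is the image of the nilpotent
representations.

\subsection{Euler characteristics as traces}
Let $\varphi_w$ be the vanishing-cycle functor of a function $w$, normalized
to preserve perversity, and let $\mon$ be its monodromy automorphism. We
write $\op{str}$ for the alternating trace.

\begin{lemma}\label{lem:acampo}
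Let $\pi:X\to Y$ be projective with $X$ smooth, and let $w$ be a regular
function on $Y$ that vanishes at a point $0$. Then
\[ \chi_c\bigl(\pi^{-1}(0)\cap\op{Crit}(w\circ\pi)\bigr)
=\op{str}\bigl(\mon\mid(\varphi_w\pi_*\QQ_X)_0\bigr). \]
\end{lemma}

\begin{proof}
Vanishing cycles commute with $\pi_*$. So the right side is the integral
over $\pi^{-1}(0)$ of the alternating traces on the stalks of
$\varphi_{w\circ\pi}\QQ_X$. Such a stalk is the cohomology of a small ball
relative to the Milnor fibre, and it is zero at a regular point. At a
critical point the monodromy of the Milnor fibre has Lefschetz number zero
\cite{AC73}, so the alternating trace on the stalk is $1$.
\end{proof}

The next identity is, for symmetric quivers, a form of the
Auslander--Reiten identity \cite[Theorem~2.1]{Fei26}. That theorem excludes
loops and two-cycles, so we give a separate proof. Write $\nu$ for the
Nakayama functor.

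\begin{proposition}\label{prop:flop}
For every endomorphism $g$ of a projective $J$-module $P$, we have
$\check F_{\coker g}=F_{\ker\nu g}$. In particular,
$\check F_{P_i}=F_{I_i}$.
\end{proposition}

\begin{proof}
Write $P=\bigoplus_kP_{i_k}$, and lift the entries of $g$ to combinations
$g_{kl}$ of paths from $i_k$ to $i_l$. Add a vertex $\infty$ and arrows
$\alpha_k:\infty\to i_k$ and $\gamma_k:i_k\to\infty$. The new quiver is
symmetric, and we give it the potential
$W+\sum_{k,l}\alpha_kg_{kl}\gamma_l$.

For the dimension vector $(d,1)$, let $X^+$ and $X^-$ be the smooth moduli
spaces of representations that are generated, respectively cogenerated, at
$\infty$. The new quiver is isomorphic to its opposite, so these spaces are
empty together. If they are nonempty, a general representation has both
properties and is simple. Reineke's theorem \cite{Rei17} states that for a
symmetric quiver and an indivisible dimension vector admitting a simple
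representation, each generic stability gives a small resolution of the
affine moduli space. So the maps $\pi^\pm:X^\pm\to\M_{(d,1)}$ satisfy
$\pi^+_*\QQ\simeq\pi^-_*\QQ$. By Lemma~\ref{lem:acampo}, the two critical
loci over $0$ have equal Euler characteristic.

Over $0$, all cycles at $\infty$ act by zero. On $X^+$ this forces
$\gamma=0$, and the critical equations become $\partial W=0$ and
$\sum_k\alpha_kg_{kl}=0$. They describe the quotients of $\coker g$ of
dimension vector $d$. On $X^-$ it forces $\alpha=0$, and the equations
describe the submodules of $\ker\nu g$ of dimension vector $d$.
\end{proof}

\subsection{A product formula}
Let $\IC_d$ be the perverse intersection complex of $\M_d$ if $Q$ has a
simple representation of dimension vector $d$, and zero otherwise. When it
is nonzero, $\dim\M_d=1-\chi_Q(d,d)$. Put $V_d=(\varphi_{\tr W}\IC_d)_0$.
That $V_d$ lies in degree zero is due to Davison
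\cite[Theorem~B]{Dav19}; we recall the reason in the proof below.

\begin{proposition}\label{prop:product}
The $V_d$ lie in degree zero, and almost all of them vanish. Put
\[ p_d(u)=\det\bigl(1-(-1)^{\chi_Q(d,d)}u\,\mon\mid V_d\bigr). \]
Then $p_d\in\ZZ[u]$, all its roots are roots of unity, and
\begin{equation}\label{eq:product}
\check F_{P_i}(y)=F_{I_i}(y)=\prod_{d\neq0}p_d(y^d)^{d_i}.
\end{equation}
The multiplicity of $1$ as a root of $p_d$ is even.
\end{proposition}

\begin{proof}
Let $X_d$ be the smooth moduli space of representations of $Q$ equipped with
a generating vector at the vertex $i$, and let $\pi_d:X_d\to\M_d$ be the
natural projective map. By \cite[Proposition~4.3]{DM20}, which builds on
\cite{MR19}, there is an isomorphism of complexes on $\coprod_d\M_d$
\begin{equation}\label{eq:DM}
\bigoplus_d\pi_{d*}\QQ_{X_d}[-\chi_Q(d,d)]\simeq
\op{Sym}\Bigl(\bigoplus_{d\neq0}\IC_d[-1]\otimes H^*(\PP^{d_i-1})\Bigr).
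\end{equation}
The symmetric algebra is formed with respect to the direct-sum map, with the
Koszul sign rule.

Let $\mathfrak m$ be the arrow ideal of the uncompleted Jacobian algebra.
Since $J$ is finite-dimensional, $\mathfrak m^N=\mathfrak m^{2N}$ for some
$N$. So the nilpotent representations are open and closed in the critical
locus of $\tr W$, and $0$ is isolated in the image of that locus in $\M_d$.
By \eqref{eq:DM}, for any $i$ with $d_i>0$, the perverse sheaf
$\varphi_{\tr W}\IC_d$ is supported on this image. Hence $V_d$ lies in
degree zero. The critical locus in $X_d$ over $0$ is the variety of
$d$-dimensional quotients of $P_i$. It is empty for large $d$, so almost
all $V_d$ vanish.

Apply $\varphi_{\tr W}$ to \eqref{eq:DM} and take stalks at $0$. The
Thom--Sebastiani isomorphism \cite{Mas01} carries $\mon$ to
$\mon\otimes\mon$ and is symmetric \cite[Proposition~3.11]{DM20}. So the
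right side becomes the exterior algebra on $\bigoplus_dV_d^{\oplus d_i}$,
with generators in odd degrees. Taking alternating traces and using
Lemma~\ref{lem:acampo}, we find
\[ \sum_d(-1)^{\chi_Q(d,d)}\chi_c(\Gr^dP_i)\,y^d
=\prod_{d\neq0}\det(1-y^d\mon\mid V_d)^{d_i}, \]
where $\Gr^d$ parametrizes quotients. The sign $(-1)^{\chi_Q(d,d)}$ is
multiplicative in $d$, because $\chi_Q$ is symmetric. Absorbing it into $y$
gives \eqref{eq:product}. The operator $\mon$ is rational and
quasi-unipotent, which gives the assertions about coefficients and roots.

The complex $\IC_d$ underlies a pure Hodge module of weight
$k=1-\chi_Q(d,d)$. By \cite[Section~5.1]{Sai88}, the generalized eigenspaces
of $\mon$ on $V_d$ for the eigenvalues $1$ and $-1$ are rational mixed Hodge
structures. Their weight filtrations are the monodromy filtrations centred
at $k$ and $k-1$, respectively. For the eigenvalue $(-1)^{\chi_Q(d,d)}$ the
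centre is odd in either case. The central graded piece then has even
dimension, and the other pieces are isomorphic in pairs. This proves the
last assertion.
\end{proof}

\subsection{One vertex}
Put $n_d=\dim V_d=\deg p_d$. These numbers depend only on $J$: with
dimensions in place of traces, the computation above expresses them through
Behrend-weighted Euler characteristics of the schemes $\Gr^dJ$. We use the
following known result, in which $O_k$ stands for terms of length at least
$k$.

\begin{theorem}[Bi, Brown--Wemyss, Davison]\label{thm:list}
A finite-dimensional Jacobian algebra with one vertex is the contraction
algebra of a smooth threefold flop of some length $\ell\leq6$. It is
isomorphic to the Jacobian algebra of a potential in two loops $a,b$ of the
form below. We have $n_d=0$ for $d>\ell$, and the other $n_d$ are as listed
\textup{(}a star is a value that we do not need\textup{)}.
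\[
\begin{array}{c|l|l}
\ell&W&(n_1,\dots,n_\ell)\\\hline
1&a^2+b^k,\quad k\geq2&(*)\\
2&a^2b+g(b),\quad 0\neq g\in b^3\kk[b]&(*,*)\\
3&a^3+ab^3+g(b),\quad 0\neq g\in b^4\kk[b]&(*,*,1)\\
4&a^3+b^4+O_5&(6,5,2,1)\\
5&a^3+(ab)^2+O_5,\quad\text{with $b^5$ occurring}&(8,6,4,2,1)\\
6&a^3+b^4+O_6&(6,6,4,3,2,1)
\end{array}
\]
\end{theorem}

The realization by a flop is \cite[Theorem~1.3]{Bi26}, and the potentials
for $\ell\geq4$ are read from the table following that theorem. The
potentials for $\ell\leq3$ are in \cite[Theorems~1.2 and 1.3]{BW26}. The
$n_d$ are the Gopakumar--Vafa invariants of the flop by
\cite[Theorem~A]{Dav19}, and these are listed in
\cite[Corollary~1.6]{BW26}.

\begin{proposition}\label{prop:local}
If $Q$ has one vertex, then $\check F_J(1)\neq0$.
\end{proposition}

\begin{proof}
For $\ell=1$ we have $J=\kk[b]/(b^{k-1})$ and $\check F_J(1)=k$. Assume
$\ell\geq2$ and use the potential of Theorem~\ref{thm:list}. Then
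$\chi_Q(d,d)=-d^2$, and
\begin{equation}\label{eq:local}
\check F_J(u)=\prod_{d\leq\ell}p_d(u^d)^d .
\end{equation}
We show that $p_d(1)\neq0$ for each $d$.

\smallskip\noindent\emph{Dimensions one and two.}
The space $\M_1$ is $\mathbb A^2$. The space $\M_2$ is $\mathbb A^5$, with
coordinates
\[ s_1=\tr a,\quad s_2=\det a,\quad r_1=\tr b,\quad r_2=\det b,\quad v=\tr ab . \]
So $V_1$ and $V_2$ are the vanishing cohomology of isolated hypersurface
singularities. For a simple singularity in $N$ variables, $(-1)^{N-1}\mon$
is a Coxeter element of the corresponding type \cite{AGV}. If the
singularity on $\M_d$ is simple, $p_d$ is therefore its Coxeter polynomial,
and $p_d(1)$ is the determinant of the Cartan matrix, which is positive.

On $\M_1$, the function $\tr W$ has type $D$ for $\ell=2$, type $E_6$ or
$E_7$ for $\ell=3$, type $E_6$ for $\ell=4,6$, and type $E_8$ for $\ell=5$.
On $\M_2$, the Cayley--Hamilton theorem gives
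\[ \tr a^2b=s_1v-s_2r_1,\qquad \tr a^3=s_1^3-3s_1s_2,\qquad
\tr ab^3=(r_1^2-r_2)v-s_1r_1r_2 . \]
Moreover $\tr g(b)$ involves only $r_1$ and $r_2$. Thus for $\ell=2,3$ the
Hessian has rank at least four, and the singularity has type $A$. For
$\ell\geq4$ the Milnor number is $n_2\leq6$, and every singularity with
Milnor number at most $7$ is simple \cite{AGV}. Hence $p_1(1)$ and $p_2(1)$
are nonzero.

\smallskip\noindent\emph{Linear coefficients.}
Let $\ell\geq4$, and let $t_d\in\ZZ$ be the coefficient of $u$ in $p_d$. We
claim that $t_d=1$ for $3\leq d<\ell$. The Coxeter polynomials involved are
\[ p_1=\begin{cases}1+u-u^3+u^5+u^6,&\ell=4,6,\\
1+u-u^3-u^4-u^5+u^7+u^8,&\ell=5,\end{cases}
\qquad p_2=1+u+\epsilon u^2+\cdots, \]
with $\epsilon\in\{0,1\}$. By \eqref{eq:local}, the coefficients of
$\check F_J$ are
\begin{equation}\label{eq:coefficients}
\begin{array}{c|ccc}
&u^3&u^4&u^5\\\hline
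\ell=4,6&1+3t_3&1+2\epsilon+3t_3+4t_4&2\epsilon+6t_3+4t_4+5t_5\\
\ell=5&1+3t_3&2\epsilon+3t_3+4t_4&
\end{array}
\end{equation}

We now compute these coefficients directly. Words of length $d$ act by zero
on a nilpotent module of dimension $d$. The regular module of a monomial
algebra is a tree module. So the Euler characteristic of its variety of
$d$-dimensional quotients is the number of prefix-closed sets of $d$ nonzero
words \cite{Hau12}.

For $\ell=4$ and $d\leq4$, and for $\ell=6$ and $d\leq5$, the
$d$-dimensional $J$-modules are the nilpotent modules with $a^2=b^3=0$. Let
$A,B_1,B_2$ be the generating series of possibly empty subtrees rooted at a
word ending in $a$, in exactly one $b$, and in $b^2$, respectively. Then
\[ A=1+uB_1,\qquad B_1=1+uAB_2,\qquad B_2=1+uA . \]
This gives $A=1+u+u^2+2u^3+3u^4+\cdots$ and
$B_1=1+u+2u^2+3u^3+5u^4+\cdots$. The series we want is
\[ 1+uAB_1=1+u+2u^2+4u^3+8u^4+15u^5+\cdots . \]
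Comparison with \eqref{eq:coefficients} yields $t_3=1$ and
$2\epsilon+4t_4=4$, so $\epsilon=0$ and $t_4=1$. For $\ell=6$ it also yields
$t_5=1$.

For $\ell=5$ and $d\leq4$, the relations become $3a^2+2bab=0$ and $aba=0$.
We claim that $bab=0$. This is clear for $d\leq3$. For $d=4$, write $a$ and
$b$ as strictly upper triangular matrices. The only possibly nonzero entry
of $bab$ is $b_{12}a_{23}b_{34}$, in position $(1,4)$. If $a_{23}\neq0$, the
entries $(1,3)$ and $(2,4)$ of the first relation give $a_{12}=a_{34}=0$.
Then $a^2=0$, and so $bab=0$. Thus the modules are those with
$a^2=aba=bab=0$. The nonzero words of length at most three are
\[ 1,\quad a,\ b,\quad ab,\ ba,\ b^2,\quad ab^2,\ b^2a,\ b^3 . \]
They contain $4$ prefix-closed sets of size three and $7$ of size four. By
\eqref{eq:coefficients}, $t_3=1$ and $2\epsilon+4t_4=4$, so $t_4=1$. This
proves the claim.

\smallskip\noindent\emph{Dimensions at least three.}
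Suppose that $p_d(1)=0$ for some $d\geq3$. By
Proposition~\ref{prop:product}, $p_d=(1-u)^2h$, where $h$ is a product of
$n_d-2$ factors $1-\zeta u$ with $|\zeta|=1$. In particular $n_d\geq2$. The
table then shows that $d<\ell$ and $n_d\leq4$. The linear coefficient of $h$
is $t_d+2=3$, but its absolute value is at most $n_d-2\leq2$. This is a
contradiction.
\end{proof}

\subsection{Positivity of leading coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:leading}]
\emph{Injectives over a symmetric quiver.}
We show by induction on $\dim J$ that $p_d(1)\neq0$ for all $d$. For one
vertex, this is Proposition~\ref{prop:local} together with
\eqref{eq:product}. Suppose that $Q$ has at least two vertices and that
$p_d(1)=0$. Choose $\theta\neq0$ with $\theta(d)=0$, and put
$I=\bigoplus_iI_i$.

The submodules of $I$ that maximize $\theta$ contribute a nonzero polynomial
to $F_I$, since $I^-$ is the only one with its dimension vector. This
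polynomial is the part of $F_I$ of highest $\theta$-degree, and its value at
$(1,\dots,1)$ is $c_\theta(I)$. The factor $p_d(y^d)$ of $F_I$ is
$\theta$-homogeneous, so it divides the highest part. Hence $c_\theta(I)=0$.

On the other hand, all modules are central, because $Q$ is symmetric. By
Lemma~\ref{lem:face}(b) and Proposition~\ref{prop:reduction},
$c_\theta(I)=F_V(1,\dots,1)$ for an injective module $V$ over a smaller
Jacobian algebra of a symmetric quiver. This value is nonzero by induction
and \eqref{eq:product}, a contradiction.

The roots of $p_d$ lie on the unit circle. It follows that
$\check F_P(t,\dots,t)\neq0$ for every projective $P$ and every $t\in[0,1]$.

\smallskip\noindent\emph{Rigid modules over a symmetric quiver.}
Let $M$ be $\tau^{-1}$-rigid, with minimal injective presentation
$\nu g_0:\nu P^0\to\nu P^1$, and put $L=\coker g_0=\tau^{-1}M$. Apply
Proposition~\ref{prop:flop} to
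$g_0\oplus0:P^0\oplus P^1\to P^1\oplus P^0$. We get
\[ F_M\,F_{\nu P^1}=\check F_L\,\check F_{P^0}. \]
Consider the linear form $c$ on dimension vectors given by
\[ c(N)=\dim\Hom(P^0,N)-\dim\Hom(P^1,N)=\dim\Hom(N,M)-\dim\Hom(L,N). \]
Since $\Hom(L,M)=0$, it is positive on nonzero submodules of $M$ and
negative on nonzero quotients of $L$. So the Newton polytopes of $F_M$ and
$\check F_L$ meet only in $0$. Both polynomials have constant term $1$, so
the Newton polytope of a common factor lies in both polytopes. Hence they
are coprime, and $F_M$ divides $\check F_{P^0}$. Thus $F_M(t,\dots,t)$ has
no zero on $[0,1]$. It equals $1$ at $t=0$, so $F_M(1,\dots,1)>0$.

\smallskip\noindent\emph{The general case.}
Let $J$, $\theta$ and $M$ be as in the theorem. By
Proposition~\ref{prop:reduction}, $c_\theta(M)=F_V(1,\dots,1)$ for a module
$V$ over a finite-dimensional Jacobian algebra of a symmetric quiver. By
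Lemma~\ref{lem:face}(a), $V$ is $\tau^{-1}$-rigid. The previous step applies.
\end{proof}

\begin{remark}\label{rem:scope}
Identity \eqref{eq:bilinear}, for a suitable bilinear form, holds for
$\underline{\End}(T)$ without any assumption \cite[Theorem~3.4]{Pal08}. So
does Lemma~\ref{lem:face}. The potential is needed only to treat the
categories $\W_\theta$ occurring in the proof of Theorem~\ref{thm:main}(a).
If no brick $S$ has $\beta(\dv S)=0$, these categories are zero. Then
Theorem~\ref{thm:main} holds whether or not $J$ is Jacobian, with all vertex
coefficients equal to $1$. The case left open is that of a non-Jacobian $J$
having such a brick.
\end{remark}

\section{Tropicalization}\label{sec:tropical}

For a nonzero Laurent polynomial $G$, let $G^\trop(\omega)$ be the largest
$\omega$-degree of a term of $G$. Extend this to rational functions by
$(G_1/G_2)^\trop=G_1^\trop-G_2^\trop$. An automorphism $\phi$ of $K$ gives a
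continuous, positively homogeneous, integral piecewise-linear map
\[ D_\phi(\omega)=\bigl(\phi(x_1)^\trop(\omega),\dots,\phi(x_n)^\trop(\omega)\bigr). \]
In the situation of Corollary~\ref{cor:suspension} we also consider the
\emph{Auslander--Reiten substitution}
$\psi(z_i)=z_i^{-1}\prod_jF_{I_j}(z)^{b_{ij}}$ in independent variables
$z_i$. It is birational by \cite[Proposition~2.2]{Fei26}.

\begin{theorem}[Tropical covariance]\label{thm:tropical}
Let $\phi$ be one of the automorphisms $\phi_{T'}$, $\mathsf t_\pm$ of
Theorem~\ref{thm:main}, or the substitution $\psi$. Then $D_\phi$ is a
homeomorphism with inverse $D_{\phi^{-1}}$, and
\begin{equation}\label{eq:composition}
\phi(G)^\trop=G^\trop\circ D_\phi
\end{equation}
for every nonzero rational function $G$.
\end{theorem}

For example, if $\CC(M)\neq0$ and $\CC(P_M)=x^{p_M}$, then
\[ \CC(\Omega M)^\trop(\omega)=\CC(M)^\trop\bigl(D_{\mathsf t_-}(\omega)\bigr)+\omega\cdot p_M . \]
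For $\phi=\psi$, the theorem shows that the tropical Auslander--Reiten
formula and the invariance of the tropical Fock--Goncharov pairing
\cite[Proposition~4.5(a) and Corollary~4.6]{Fei26} need no hypothesis on
$D_\psi$.

\begin{lemma}\label{lem:unimodular}
Let $\beta:\ZZ^m\to\ZZ^n$ be a linear map satisfying \eqref{eq:beta}, let
$g_1,\dots,g_n$ be a basis of $\ZZ^n$, and let $M_1,\dots,M_n$ be
$J$-modules. Suppose that
\[ \Ext^1(N,M_j)=0,\qquad\dim\Hom(N,M_j)=-g_j\cdot\dv N \]
for all $i,j$ and all $N\subseteq M_i$. Then, for every $\theta$, the
vectors $g_i-\beta(\dv M_i^-)$ form a basis of $\ZZ^n$.
\end{lemma}

\begin{proof}
Choose a skew-symmetric integer $n\times n$ matrix $S$ with $\beta(d)=dS$
for $d\in\ZZ^m$. Let $\Gamma$ and $U$ be the matrices with rows $g_i$ and
$u_i=\dv M_i^-$. By \eqref{eq:orth}, $\Hom(M_i^-,M_j/M_j^-)=0$. Hence
$\Hom(M_i^-,M_j^-)=\Hom(M_i^-,M_j)$ and $\Ext^1(M_i^-,M_j^-)=0$, so
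$\langle M_i^-,M_j^-\rangle=-g_j\cdot u_i$. Now \eqref{eq:bilinear} gives
$USU^{\mathsf t}=\Gamma U^{\mathsf t}-U\Gamma^{\mathsf t}$. For the integer
matrix $C=\Gamma^{-1}U$ this reads $CSC^{\mathsf t}=C^{\mathsf t}-C$, and
therefore
\[ (1-CS)(1+C^{\mathsf t}S)=1 . \]
Thus $\Gamma-US=\Gamma(1-CS)$ is unimodular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tropical}]
At a generic weight, each coordinate function of $\phi$ has a single leading
monomial. We first check that the exponents of these monomials form a basis
of the lattice.

For $\phi_{T'}$, the exponents are given by \eqref{eq:leading} with
$U=(HT_i')^-$. By Lemma~\ref{lem:rigid}, we may apply
Lemma~\ref{lem:unimodular} with $M_i=HT_i'$ and $g_i=\ind T_i'$. The
coordinates of $\mathsf t_\pm$ come from those of $\phi_{T'}$ by an
invertible monomial transformation, where $T'$ consists of the nonprojective
summands of $\Omega^{\mp1}T$ and the projective summands of $T$. For $\psi$,
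apply Lemma~\ref{lem:unimodular} with $M_i=I_i$, $g_i=-\mathbf e_i$ and
$\beta(d)=-dB$. It shows that $UB-1$ is unimodular, where $U$ has rows
$\dv I_i^-$. The exponent matrix of $\psi$ is $BU-1$, which has the same
determinant.

Consequently, at a generic weight, distinct Laurent monomials in the
coordinates of $\phi$ have distinct degrees. No cancellation can occur, so
\eqref{eq:composition} holds at generic weights, and hence everywhere by
continuity. Letting $G$ run through the coordinates of $\phi^{-1}$ gives
$D_{\phi^{-1}}\circ D_\phi=\mathrm{id}$. Thus $D_\phi$ is injective, and its
image is open by invariance of domain. The image is also a cone containing
$0$, so it is the whole space.
\end{proof}

\end{document}
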